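\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
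\newcommand{\Div}{\operatorname{div}}

\title{\bfseries Failure of convergence to equilibrium for two-dimensional
inhomogeneous viscous flows under a conservative force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the two-dimensional inhomogeneous incompressible Navier--Stokes equations with a conservative force and no-slip walls, the density is known to approach the set of hydrostatic states. We show that it need not approach any one of them. In a periodic channel we construct a smooth, strictly increasing potential and a solution, released from rest, whose density has no weak limit. If the potential is constant on a rectangle, the limit set can be the entire weak closure of a rearrangement class. Under uniform gravity, an arbitrarily small perturbation of a homogeneous fluid can produce a flow map that accumulates at every measure-preserving map of a rectangle. The motion is sustained by infinitely many thin stable layers that flatten one after another.

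A separate argument applies to gravity in every regular container. It shows that the initial densities which never exhaust their available potential energy are dense in $L^\infty$. Consequently no rate of convergence to the sorted state holds on a nonmeagre set of data.
\end{abstract}

\section{Introduction}

\subsection{The problem and related results}

A viscous incompressible fluid of density $\rho$ and velocity $\bu$, placed in a time-independent potential $f$, obeys
\begin{equation}\label{main}
\begin{cases}
\rho(\partial_t\bu+\bu\cdot\nabla\bu)-\Delta\bu+\nabla\Pi=-\rho\nabla f,\\
\partial_t\rho+\bu\cdot\nabla\rho=0,\qquad \Div\bu=0,\\
\bu|_{\partial\Omega}=\mathbf 0,\qquad (\rho,\bu)|_{t=0}=(\rho_0,\bu_0).
\end{cases}
\end{equation}
The viscosity is normalized to one. The system dissipates energy and has no source of it, so one expects the fluid to settle into a hydrostatic state. There are infinitely many such states, and the energy alone does not force the solution to choose one.

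Jiang and Wang \cite{JW} developed the large-data theory of \eqref{main} for bounded positive densities and arbitrary $f\in W^{2,\infty}$. They proved that the velocity tends to zero, and that the weak limit points of the density form a compact connected set of hydrostatic states. They also showed that the data which relax to the decreasing rearrangement form a $G_\delta$ set. Their criteria for convergence of the whole orbit are conditional. For the Boussinesq system, asymptotic hydrostatic balance was obtained by Doering, Wu, Zhao and Zheng \cite{DWZZ} and by Kukavica, Massatt and Ziane \cite{KMZ}. The recent stability theorem of F.~Jiang and Zheng \cite{JZ} in bounded three-dimensional domains likewise gives weak limits along subsequences. Brenier \cite{Brenier} describes the expected convergence for the related gradient flows on volume-preserving maps.

Convergence is known near suitable stable states. We refer to Dalibard, Guillod and Leblond \cite{DGL} and Park \cite{Park} for continuous stratification. Sharp interfaces were treated by Wang, Tice and Kim \cite{WTK} and by Gancedo, Granero-Belinch\'on and Salguero \cite{GGS}. The question whether every non-stratified datum should tend to its vertical rearrangement is raised in \cite[Section~2.4]{DGL}.

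We prove that three natural forms of relaxation fail.
\begin{enumerate}[(i)]
\item \emph{Convergence of the density.} Under all the standing assumptions of \cite{JW}, the density can fail to converge weakly (Theorem~\ref{thm:nolimit}). For potentials with a flat part, its limit set can be infinite-dimensional (Theorem~\ref{thm:universal}).
\item \emph{Convergence of the flow.} Under uniform gravity, the density can tend to the sorted state while the fluid goes on approximating every rearrangement of a rectangle (Corollary~\ref{cor:gravity}).
\item \emph{Stability of sorting.} Every initial density is a uniform limit of densities that do not sort (Theorem~\ref{thm:dense}). The non-sorting examples in \cite{JW} are invariant under translations or rotations.
\end{enumerate}

Non-convergent bounded orbits are classical for smooth gradient systems in finite dimensions \cite{PdM} and for semilinear heat equations \cite{PR}. There the nonlinearity is designed for the purpose. In Theorem~\ref{thm:universal} and Corollary~\ref{cor:gravity} the equation is fixed and only the initial density is chosen.

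\subsection{Assumptions and notation}

We write $\norm\cdot$ for $L^2$ norms, $(x,z)$ for the coordinates, and $\nabla^\perp=(-\partial_z,\partial_x)$. The hypotheses of \cite{JW} are the following.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} $\Omega$ is a bounded $C^{2,1}$ planar domain or a periodic channel, and $f\in W^{2,\infty}(\Omega)$.
\item\label{A2} $0<\alpha_1\le\rho_0\le\alpha_2$.
\item\label{A3} $\bu_0\in H^2\cap H^1_0$ is solenoidal.
\item\label{A4} Every level set of $f$ has measure zero.
\end{enumerate}
\emph{The channel} means $\Omega=\T\times(0,1)$ with $\T=\R/2\pi\mathbb Z$. The flow map of $\bu$ is $X_t$.

\paragraph{Energies and rearrangements.}
Put $E(t)=\frac12\int\rho|\bu|^2+\int\rho f$ and $E_\infty=\lim_{t\to\infty}E(t)$. Let $\mathcal R(g)$ be the class of functions equimeasurable with $g$, and $\mathcal K(g)$ its weak closure in $L^2$. Under \ref{A4}, the functional $\sigma\mapsto\int\sigma f$ has a unique minimizer $g^\natural$ on $\mathcal K(g)$, and $g^\natural\in\mathcal R(g)$ \cite[Section~2]{JW}. This is the \emph{sorted state}. Its energy is denoted by $E^\natural(g)$.

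\subsection{Statement of the main results}

\subsubsection*{A. Solutions without a limit}

\begin{theorem}\label{thm:nolimit}
Let $\Omega$ be the channel, $I_0\subset(0,1)$ a nondegenerate compact interval, and $0<\varepsilon<1$. There are a strictly increasing $f=f(z)\in C^\infty([0,1])$, with $f'=1$ outside $I_0$, and a density $1\le\rho_0\le1+\varepsilon$ with the following property. For the solution with $\bu_0=\mathbf 0$, the integral
\[
\int_\Omega\rho(t,x,z)\cos x\,dx\,dz
\]
has no limit as $t\to\infty$. In particular, \ref{A1}--\ref{A4} do not imply weak convergence of the density.
\end{theorem}

\begin{theorem}\label{thm:universal}
Let $\Omega$ be the channel, and let $f\in W^{2,\infty}$ satisfy $f=z$ for $z\le d$, where $d>0$. Let $\cO\Subset\T\times(d,1)$ be an open rectangle and $Q\subset\cO$ a compact set. Let $1\le m_0\le2$ be measurable, with $m_0=1$ outside $Q$. Assume that $f$ is constant on $\cO$, or that $m_0\equiv1$.

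For every $0<\varepsilon<1$ there is $\theta_0$, with $0\le\theta_0\le\varepsilon$ and total variation at most $\varepsilon$, such that the solution with $\rho_0=m_0+\theta_0$ and $\bu_0=\mathbf 0$ has the following properties.
\begin{enumerate}[(1)]
\item $\theta_0\circ X_t^{-1}$ converges in $L^2$ to a nonincreasing profile $\sigma(z)$, and
\[
\norm{\bu(t)}_{H^2}+\norm{\nabla\Pi(t)+\rho(t)\nabla f}\to0 .
\]
\item For every measure-preserving $\Phi:\cO\to\cO$ there are times $t_k\to\infty$ with $X_{t_k}\to\Phi$ in $L^1(Q)$.
\item The set of weak limit points of $\rho(t)$ is exactly
\[
\{\sigma+m:\ m|_{\cO}\in\mathcal K(m_0|_{\cO}),\ m=1\text{ outside }\cO\}.
\]
The elements with $m|_\cO\in\mathcal R(m_0|_\cO)$ are strong $L^2$ limit points.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:gravity}
Let $f=z$ in the channel, and let $\cO\Subset\Omega$ be a rectangle. There is a density $\rho_0$, arbitrarily close to $1$ in $L^\infty\cap BV$, whose solution released from rest satisfies $\rho(t)\to\rho_0^\natural$ in $L^2$, while every measure-preserving map of $\cO$ is a limit point of $X_t$ in $L^1(\cO)$. Almost every particle starting in $\cO$ travels an infinite distance.
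\end{corollary}

\begin{remark}
In both examples of a non-convergent density, $\nabla f$ vanishes on a set of positive measure. In Theorem~\ref{thm:nolimit} this set is nowhere dense. Under uniform gravity, the non-convergence proved here concerns the flow map, and hence passive tracers. The initial densities have countably many jumps.
\end{remark}

\subsubsection*{B. Data that do not sort}

As in \cite{JW}, let $\mathfrak D_R$ be the set of data satisfying \ref{A2}--\ref{A3} with $\norm{\bu_0}_{H^2}\le R$. It is complete for the $H^1\times L^1$ distance on $(\bu_0,\rho_0)$.

\begin{theorem}\label{thm:dense}
Assume \ref{A1}--\ref{A4} with $\alpha_1<\alpha_2$.
\begin{enumerate}[(1)]
\item For every $\varepsilon>0$ there is $\tilde\rho_0$ satisfying \ref{A2}, with $\norm{\tilde\rho_0-\rho_0}_{L^\infty}\le\varepsilon$, such that the solution with data $(\tilde\rho_0,\bu_0)$ has $E_\infty>E^\natural(\tilde\rho_0)$. Its sorted state is therefore not a weak limit point.
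\item For every positive function $\omega(t)\to0$, the data with $\norm{\rho(t)-\rho_0^\natural}=O(\omega(t))$ form a meagre subset of $\mathfrak D_R$.
\end{enumerate}
\end{theorem}

\subsection{Proof overview}

A heavy layer of thickness $h$ whose surface is displaced by $h^{7/4}$ flattens by moving horizontally a distance of order $h^{3/4}$. It drags the fluid above it by the same amount. Thus $h^{-3/4}$ such layers produce a displacement of order one, and together they occupy a height of only $h^{1/4}$. We give each layer a much smaller density jump than its predecessors, so that the layers act one at a time.

The main difficulty is to keep the earlier layers flat and quiet for infinite time, uniformly as the new jump tends to zero. Section~\ref{sec:flat} supplies the necessary estimates, including an inequality of \L ojasiewicz type \cite{Loj}. It uses the weak damping $|D|^{-1}$ that also underlies \cite{GGS}. Section~\ref{sec:thin} analyzes one thin layer, and Section~\ref{sec:insert} inserts it into an exact solution. In Section~\ref{sec:control}, Lie brackets of the resulting motions generate arbitrary rearrangements. This step follows the usual method of geometric control \cite{AC}. See \cite{GH} for Lagrangian control of Stokes flow by external boundary data. Section~\ref{sec:dense} is independent of the construction and rests on Schauder's theorem.

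\section{Preliminaries}

We use the following results of \cite[Theorems~1.1 and~1.3, Proposition~1.2 and Section~3.1]{JW}. The Leray projection is denoted by $\mathbb P$.

\begin{lemma}\label{lem:JW}
Under \ref{A1}--\ref{A3}, \eqref{main} has a unique global solution, and $\rho(t)=\rho_0\circ X_t^{-1}$. The constants below depend only on $\Omega$, $\alpha_1$, $\alpha_2$ and bounds for $\norm f_{W^{2,\infty}}$ and $\norm{\bu_0}_{H^2}$.
\begin{enumerate}[(1)]
\item $\norm{\bu}_{H^2}+\norm{\bu_t}\le C$, and $\int_0^T\norm\bu_{W^{2,p}}^2\le C_p(1+T)$ for $2<p<\infty$.
\item $E$ and $\zeta=\norm{\sqrt\rho\,\bu_t}^2$ are locally absolutely continuous, with
\[
E'=-\norm{\nabla\bu}^2,\qquad \zeta'+\norm{\nabla\bu_t}^2\le C\norm{\nabla\bu}^2 .
\]
\item $\norm{\bu(t)}_{H^1}\to0$. If $\norm{\mathbb P(\rho\nabla f)}\to0$, then $\norm\bu_{H^2}+\norm{\nabla\Pi+\rho\nabla f}\to0$.
\item Fix $\bu_0$. Let $\rho_0^k\rightharpoonup\rho_0$ with common bounds \ref{A2}, and let $f^k\to f$ in $W^{2,\infty}$. On bounded time intervals, $\bu^k\to\bu$ in $C_tL^2\cap L^2_tH^1$, and $X^k_t\to X_t$ uniformly in $C^{1,s}$ for each $s<1$. Also $E^k(t)\to E(t)$ for every $t$.
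\end{enumerate}
\end{lemma}

For (4), the estimate in \cite[Proposition~1.2]{JW} controls the velocity difference by the initial density difference in $W^{-1,4}$, and weak convergence of bounded densities implies convergence in that space. A change of potential adds only $\int\rho^k\nabla(f^k-f)\cdot(\bu^k-\bu)$ to its energy estimate. Convergence of the flows then follows by interpolation with (1).

In Sections~\ref{sec:flat}--\ref{sec:control} we work in the channel, with $1\le\rho_0\le3$, $\bu_0=\mathbf0$ and a fixed bound for $\norm f_{W^{2,\infty}}$. Put
\[
G=\big(\norm{\nabla\bu}^2+\norm{\nabla\bu_t}^2\big)^{1/2},\qquad
\bI=\rho(\bu_t+\bu\cdot\nabla\bu).
\]
Sobolev embedding and Lemma~\ref{lem:JW}(1) give $\norm\bI_{L^8}\le CG$. If $\bw$ solves the Stokes system with force $\mathbf F$ in a strip $\Sigma_r=\{|z-z_*|<r\}$, $r\le1$, the rescaled interior estimate \cite[Chapter~IV]{Galdi} gives
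\begin{equation}\label{interior}
\norm\bw_{C^{1,3/4}(\overline\Sigma_{r/2})}\le Cr^{-3}\big(\norm{\mathbf F}_{L^8(\Sigma_r)}+\norm\bw_{H^1(\Sigma_r)}\big).
\end{equation}
We fix $\beta\in C_c^\infty(-\frac12,\frac12)$ with $\beta=1$ on $[-\frac14,\frac14]$.

\paragraph{Besov norms.}
Let $\Delta_q$, $q\ge0$, be Littlewood--Paley blocks for functions of zero mean on $\T$, with frequencies $\lambda^{q-1}\le|k|\le\lambda^{q+1}$. We fix $\lambda>1$ so close to $1$ that
\begin{equation}\label{narrow}
\norm{(|D|^{-1}-\lambda^{-q})\Delta_q\eta}_\infty\le\tfrac12\lambda^{-q}\norm{\Delta_q\eta}_\infty .
\end{equation}
This is possible because $\lambda^q/|k|-1$, cut off smoothly near this frequency range, has a kernel of $L^1$ norm $O(\lambda-1)$. Set $\norm\eta_{B^s}=\sum_q\lambda^{sq}\norm{\Delta_q\eta}_\infty$, a seminorm if the mean is not zero.

Up to the mean, the $B^{1/2}$ norm is equivalent to $\norm g_\infty+\int_0^1\omega_g(s)s^{-3/2}ds$, where $\omega_g$ is the modulus of continuity. We use this description on strips too, and apply it to the gradient for $B^{3/2}$. It shows that $B^{1/2}$ is an algebra, is preserved by Lipschitz composition, and satisfies $\norm g_{B^{1/2}}\le C\norm g_\infty^{1/2}\norm g_{W^{1,\infty}}^{1/2}$. We also use the commutator estimate \cite[Lemma~2.100]{BCD}
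\begin{equation}\label{comm}
\sum_q\lambda^{3q/2}\norm{[\Delta_q,b]\eta_x}_\infty\le C\norm{b}_{B^{3/2}}\norm\eta_{B^{3/2}} .
\end{equation}

\begin{lemma}\label{lem:loj}
Let $\cF\ge0$ be absolutely continuous, with $\cF'\le-cG^2$ and $\cF\le\Gamma G^{3/2}$ a.e.\ on $[s,t]$. Then
\[
\int_s^tG\le C\Gamma^{2/3}\cF(s)^{1/3},\qquad (t-s)\,\cF(t)^{1/3}\le C\Gamma^{4/3}.
\]
\end{lemma}

\begin{proof}
While $\cF>0$, we have $-(\cF^{1/3})'\ge\frac c3\Gamma^{-2/3}G$ and $(\cF^{-1/3})'\ge\frac c3\Gamma^{-4/3}$. Once $\cF$ vanishes, so does $G$.
\end{proof}

\section{Uniform-in-time estimates for a nearly flat interface}\label{sec:flat}

Fix a strip $\Sigma_r\subset\Omega$ centered at $z_*$, and write
\[
y=z-z_*,\qquad \chi[\eta]=\mathbf 1_{\{y<\eta(x)\}}-\mathbf 1_{\{y<0\}} .
\]
Suppose that on $[t_0,t_1)$ the solution transports a graph $y=\eta(t,x)$, where $\eta(t)\in C^{1,3/4}$ has zero mean. Suppose also that, for some $a\in(0,1]$,
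\begin{equation}\label{local}
-\Delta\bu+\nabla P=-\bI-a\chi[\eta]\be_2\qquad\text{in }\Sigma_r .
\end{equation}
Put $\cX=\norm\eta_{B^{3/2}}$ and $\cY=\norm\eta_{B^{1/2}}$.

\begin{lemma}\label{lem:flat}
Let $L=L(r)=C_1r^{-5}$ with $C_1$ sufficiently large, and assume $\cX\le L^{-3}$ on $[t_0,t_1)$. The following hold with constants independent of $a$ and $r$.
\begin{enumerate}[(1)]
\item $a\norm\eta^2\le L^{3/2}a^{-1/2}G^{3/2}$.
\item $\cX(t)+\frac a{16}\int_{t_0}^t\cY\le\cX(t_0)+CL\int_{t_0}^tG$.
\item $\cX(t)\le C\exp\big(CL\int_{t_0}^tG\big)\big(\cX(t_0)+\sup_{[t_0,t]}\norm\eta_\infty^{1/28}\big)$.
\item If $t_1=\infty$ and $\int_{t_0}^\infty G<\infty$, then $\cX(t)\to0$.
\end{enumerate}
\end{lemma}

Part (3) is needed because a later layer makes $\int G$ large while displacing this interface very little.

\begin{proof}
The hypothesis gives $|\eta|\le r/4$. Write $\chi=\chi[\eta]$ and
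\[
\cN=\norm\eta_\infty^{1/2}\norm\eta_{B^1}\le\cX^{1/2}\cY .
\]
Let $\mathsf E$ extend functions of $x$ by the multiplier $(1+|k||y|)e^{-|k||y|}$. In distributions,
\begin{equation}\label{split}
\chi\be_2=\nabla\big((y-\eta)\chi\big)+\eta\,\delta_{\{y=0\}}\be_2+\chi\eta_x\be_1 .
\end{equation}

\emph{Coercivity.} For $\vartheta(x)$ of zero mean, test \eqref{local} with $\nabla^\perp\varphi$, where $\varphi=\beta(y/r)\mathsf E\partial_x^{-1}\vartheta$. Since $\norm\varphi_{H^2}\le Cr^{-2}\norm\vartheta_{H^{1/2}}$,
\begin{equation}\label{test}
a\Big|\int\chi\,\mathsf E\vartheta\Big|\le Cr^{-2}G\norm\vartheta_{H^{1/2}} .
\end{equation}
For $\vartheta=\eta$ the integral is at least $\frac12\norm\eta^2$, because $\norm{\partial_y\mathsf E\eta}_\infty\le C\cX$. Also $\norm\eta_{H^{1/2}}\le C\norm\eta^{2/3}\cX^{1/3}$. Thus $a\norm\eta^{4/3}\le LG$, which is (1). For general $\vartheta$, combine \eqref{test} with \eqref{split} and $\norm{\chi\eta_x}\le C\cN$ to get
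\begin{equation}\label{minushalf}
a\norm\eta_{H^{-1/2}}\le Cr^{-2}(G+a\cN).
\end{equation}

\emph{Decomposition of the velocity.} The field $\bv^0=\frac14\nabla^\perp\mathsf E|D|^{-3}\eta_x$ solves the Stokes system with force $-\eta\delta_{\{y=0\}}\be_2$. It satisfies $v^0_2(x,0)=-\frac14|D|^{-1}\eta$. Estimating each frequency block gives
\[
\norm{\bv^0}_{H^1}\le C\norm\eta_{H^{-1/2}},\qquad
\norm{\bv^0}_{B^{3/2}}\le C\cY,\qquad
\norm{\nabla^2\bv^0}_\infty\le C\norm\eta_{B^1}.
\]
The force $-\chi\eta_x\be_1$ has zero mean. Let $\bv^1$ be its Stokes solution on $\T^2$. This force is supported in a layer of thickness $2\norm\eta_\infty$, so its two-dimensional block at frequency $2^j$ is bounded by $C\norm{\eta_x}_\infty\min(1,2^j\norm\eta_\infty)$. Summing with the weight $2^{-j/2}$ yields $\norm{\bv^1}_{B^{3/2}}\le C\cN$.

By \eqref{split}, the remainder $\bw=\bu-a(\bv^0+\bv^1)$ has force $-\bI$ in $\Sigma_r$. Hence \eqref{interior} and \eqref{minushalf} give
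\begin{equation}\label{w}
\norm\bw_{C^{1,3/4}(\overline\Sigma_{r/2})}\le L(G+a\cN)\le\cG,\qquad \cG\coloneqq LG+a\cY .
\end{equation}

\emph{The interface equation.} With $b=u_1(x,\eta)$, we have
\[
\eta_t+b\eta_x+\tfrac a4|D|^{-1}\eta=aR+w_2(x,\eta),\qquad
R=v_2^0(x,\eta)-v_2^0(x,0)+v_2^1(x,\eta).
\]
The function $\partial_xv^0_2(x,\eta)-\partial_xv^0_2(x,0)$ is bounded by $C\norm\eta_\infty\norm\eta_{B^1}$ and has Lipschitz constant at most $C\norm\eta_{B^1}$. Its $B^{1/2}$ norm is therefore at most $C\cN$. The product and composition rules now give
\[
\norm R_{B^{3/2}}\le C(\cN+\cX\cY),\qquad \norm b_{B^{3/2}}\le C\cG .
\]
Put $x_q=\lambda^{3q/2}\norm{\Delta_q\eta}_\infty$. Apply $\Delta_q$, integrate along the characteristics of $b$, and use \eqref{narrow}. This gives
\begin{equation}\label{block}
x_q'+\tfrac a8\lambda^{-q}x_q\le F_q\coloneqq
\lambda^{3q/2}\big(\norm{[\Delta_q,b]\eta_x}_\infty+a\norm{\Delta_qR}_\infty+\norm{\Delta_qw_2(\cdot,\eta)}_\infty\big).
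\end{equation}
By \eqref{comm} and \eqref{w},
\[
\sum_qF_q\le CLG+C(\cX+L\cX^{1/2})\,a\cY .
\]
The coefficient of $a\cY$ is at most $1/16$ when $C_1$ is large. This proves (2). Under the hypothesis of (4), $\sum_qF_q$ is integrable in time. Duhamel's formula in \eqref{block} and dominated convergence then give (4).

\emph{High frequencies.} Let $\delta=\sup_{[t_0,t]}\norm\eta_\infty$. Let $\cX_>$ and $\cY_>$ be the parts of the two norms with $\lambda^q\ge\Lambda$, where $\Lambda\ge1$. Then
\[
\cX\le\cX_>+C\Lambda^{3/2}\delta,\qquad
\cN\le(\delta\Lambda)^{1/2}\cY+(\cY\cX_>\cY_>)^{1/2}.
\]
By \eqref{w}, the corresponding part of $\norm{w_2(\cdot,0)}_{B^{3/2}}$ is at most $C\cG\Lambda^{-1/4}$. The function $\partial_xw_2(x,\eta)-\partial_xw_2(x,0)$ has modulus of continuity at most $C\cG\min(s,\delta)^{3/4}$. Hence
\[
\norm{w_2(\cdot,\eta)-w_2(\cdot,0)}_{B^{3/2}}\le C\cG(\delta^{1/4}+\cX).
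\]
Sum \eqref{block} over the high frequencies and absorb $a\cY_>$ by Young's inequality. The result is
\[
\cX_>'\le C\cG\big(\cX_>+\Lambda^{-1/4}+\Lambda^{3/2}\delta^{1/4}\big).
\]
Part (2) bounds $\int\cG$ by $C+CL\int G$. Gronwall's inequality with $\Lambda=\delta^{-1/7}$ proves (3).
\end{proof}

\section{Relaxation of a thin layer}\label{sec:thin}

Fix $d\in(0,1)$ and a closed strip $D=\T\times[d_1,d_2]$ with $d<d_1<d_2<1$. Constants may depend on both. For $0\le s<d$ and a real trigonometric polynomial $U$ of zero mean, let $\Psi_U^s$ solve
\[
\Delta^2\Psi=0\ \text{ for }s<z<1,\qquad
(\Psi,\Psi_z)|_{z=s}=(0,U),\qquad (\Psi,\Psi_z)|_{z=1}=(0,0).
\]
Then $V_U^s=\nabla^\perp\Psi^s_U$ is the Stokes flow driven by a tangential velocity at the level $s$.

Let $0=z_0<z_1<\dots<z_n$ be given levels, and put $z_*=z_n+h$. We assume
\begin{equation}\label{spacing}
z_*+h<d,\qquad\text{and either }U=0,\text{ or }n\ge1\text{ and }z_n-z_{n-1}=h .
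\end{equation}
On the time scale of a much weaker layer, the earlier interfaces act as impermeable lines. We therefore define
\[
\cV=\{\bv\in H^1_0(\Omega):\ \Div\bv=0,\ v_2=0\text{ on }z=z_j\text{ for all }j\le n\}.
\]
For a graph $z=z_*+\xi(x)$ inside $S=\{|z-z_*|\le h/4\}$, let $\bv[\xi]\in\cV$ solve
\begin{equation}\label{constrained}
\int\nabla\bv:\nabla\boldsymbol\varphi=-\int\chi[\xi]\varphi_2\qquad(\boldsymbol\varphi\in\cV).
\end{equation}

\begin{lemma}\label{lem:thin}
There are $h_0,c,C>0$, depending on $U$ but not on the levels, with the following property. Let $h\le h_0$ satisfy \eqref{spacing}, and put $K=h^{-1/3}$ and $\varpi(\tau)=e^{-ch^3\tau}$. There is a smooth $\xi(\tau,x)$, $\tau\ge0$, of zero mean, such that $\bv=\bv[\xi]$ satisfies
\begin{gather}
\norm\xi_{C^2}\le Ch^{7/4}\varpi,\qquad
\norm{\nabla\bv}_{L^\infty(S)}\le Ch^{11/4}\varpi,\qquad
\norm\bv_{C^1(D)}\le Ch^{15/4}\varpi,\label{thin1}\\
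\norm[\Big]{\int_0^\infty\bv\,d\tau-h^{3/4}V_U^{z_*}}_{L^\infty(D)}\le Ch^{3/2}.\label{thin2}
\end{gather}
The kinematic error $\mathsf e=\xi_\tau-(v_2-v_1\xi_x)|_{z=z_*+\xi}$ satisfies $\int_0^\infty\norm{\mathsf e}_\infty d\tau\le e^{-K}$.
\end{lemma}

\begin{proof}
If $U=0$, take $\xi=0$. Assume from now on that $z_n-z_{n-1}=h$.

\emph{The stream function.} Testing \eqref{constrained} with shear flows shows that $\bv$ has zero horizontal mean. Thus $\bv=\nabla^\perp\psi$, where $\psi$ belongs to the space $\mathcal W$ of $H^2_0$ functions vanishing on all the levels $z_j$. It is characterized by
\[
\int\nabla^2\psi:\nabla^2\varphi=\int_\T\xi_x\,\varphi(x,z_*+\xi)\,dx\qquad(\varphi\in\mathcal W).
\]
Set $\phi(x,z)=\psi\big(x,z+\xi(x)\beta((z-z_*)/h)\big)$. In these coordinates the equation reads
\begin{equation}\label{flattened}
\int\nabla^2\phi:\nabla^2\varphi
+\sum_{1\le|\alpha|,|\gamma|\le2}h^{|\alpha|+|\gamma|-4}\int c_{\alpha\gamma}\,\partial^\alpha\phi\,\partial^\gamma\varphi
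=\int_\T\xi_x\,\varphi(x,z_*)\,dx .
\end{equation}
The $c_{\alpha\gamma}$ are supported in $|z-z_*|\le h/2$. They are analytic functions of $(\xi/h,\xi_x,h\xi_{xx})$ that vanish at the origin, uniformly in $z$ and $h$.

We use the Banach algebra norm $|\xi|_A=\sum_ke^{|k|}|\hat\xi_k|$, and the norm $[\phi]=\sum_ke^{|k|}\norm{\nabla^2\phi_k}$, where $\phi_k=\hat\phi_k(z)e^{ikx}$. Each $\hat\phi_k$ vanishes at $z_{n-1}$ and $z_n$. Poincar\'e's inequality therefore gives, on $z_{n-1}\le z\le z_*+h$ and for $|\alpha|\le2$,
\begin{equation}\label{poincare}
h^{|\alpha|-2}\norm{\partial^\alpha\phi_k}_{L^2}
+h^{-3/2}\sup|\hat\phi_k|+h^{-1/2}\sup|\hat\phi_k'|\le C\norm{\nabla^2\phi_k}.
\end{equation}
Let $\phi^0$ solve \eqref{flattened} without the $c_{\alpha\gamma}$. If $\xi$ has degree at most $K$, then \eqref{poincare} shows that these coefficients define a perturbation of norm at most $C|\xi|_A/h$ with respect to $[\,\cdot\,]$. When this is small, a Neumann series gives
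\begin{equation}\label{neumann}
[\phi]\le Ch^{3/2}|\xi_x|_A,\qquad [\phi-\phi^0]\le Ch^{1/2}|\xi_x|_A^2 .
\end{equation}
In particular $\omega=(\phi-\phi^0)(\cdot,z_*)$ satisfies $|\omega|_A\le Ch^2|\xi_x|_A^2$.

Let $p_k$ minimize $\int_0^1(|p''|^2+2k^2|p'|^2+k^4|p|^2)$ over $p\in H^2_0(0,1)$ with $p(z_j)=0$ and $p(z_*)=1$. Denote the minimum by $1/\mu_k$. Then $\hat\phi^0_k=ik\mu_k\hat\xi_k\,p_k$. By \eqref{poincare} and the trial function $\beta((z-z_*)/h)$, we have $ch^3\le\mu_k\le Ch^3$ for $|k|\le K$.

\emph{The slope of $p_k$.} We claim that for fixed $k$ and small $h$,
\begin{equation}\label{slope}
\tfrac12\le hp_k'(z_*)\le2 .
\end{equation}
The minimizer is $C^2$ and solves $(\partial_z^2-k^2)^2p=0$ between the constraint points. The function $P(s)=p_k(z_n+hs)$ is bounded in $H^2(0,1)$, so $P''''=O(h^2)$ in $L^2(0,1)$. The equation on $(z_*,1)$ gives $|p_k''(z_*)|\le C(1+|p_k'(z_*)|)$, that is, $P''(1)=O(h)$. Hence $P''(s)=B(1-s)+O(h)$ with $B=P''(0)$, and
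\[
1=P'(0)+B/3+O(h),\qquad P'(1)=1+B/6+O(h).
\]
Integration by parts identifies $p_k''(z_n)p_k'(z_n)$ with the energy of $p_k$ on $(0,z_n)$. Thus $BP'(0)\ge0$. It follows that $0\le B\le3+O(h)$, which proves \eqref{slope}.

\emph{The evolution.} Set $\hat\xi_k=0$ unless $0<|k|\le K$. For these modes solve
\begin{equation}\label{galerkin}
\partial_\tau\hat\xi_k=-k^2\mu_k\hat\xi_k+ik\hat\omega_k,\qquad
\hat\xi_k(0)=-ik\,h^{3/4}\hat U_k/p_k'(z_*),
\end{equation}
with $\hat\xi_k(0)=0$ when $\hat U_k=0$. Initially $|\xi_x|_A\le Ch^{7/4}$, and
\[
\frac d{d\tau}|\xi_x|_A\le-ch^3|\xi_x|_A+CK^2h^2|\xi_x|_A^2 .
\]
Since $K^2h^{2+7/4}=h^{3+1/12}$, the solution is global, and
\[
|\xi_x|_A\le Ch^{7/4}\varpi,\quad [\phi]\le Ch^{13/4}\varpi,\quad
[\phi-\phi^0]\le Ch^4\varpi,\quad |\omega|_A\le Ch^{11/2}\varpi .
\]
On the graph, $v_2-v_1\xi_x=\partial_x\phi(\cdot,z_*)$. Thus $-\mathsf e$ is the part of $\omega_x$ with $|k|>K$, and $\norm{\mathsf e}_\infty\le Ke^{-K}|\omega|_A$. This proves the bound on $\mathsf e$.

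In $|z-z_*|<h$, the force $-\chi[\xi]\be_2$ differs by a gradient from $-\mathbf1_{\{z<z_*+\xi\}}\xi_x\be_1$. The root mean square of $\nabla\bv$ on a square of side comparable to $h$ in this strip is at most $Ch^{-1/2}[\phi]$. The interior Stokes estimate at scale $h$ gives
\[
\norm{\nabla\bv}_{L^\infty(S)}\le C\big(h^{-1/2}[\phi]+h\norm{\xi_x}_\infty\big)\le Ch^{11/4}\varpi .
\]

\emph{The flow above the layer.} Suppose $\varphi\in\mathcal W$ is biharmonic for $z>z_*+h/2$. Its Cauchy data at that level are controlled by \eqref{poincare}, so
\begin{equation}\label{bulk}
\norm\varphi_{C^2(D)}\le Ch^{1/2}[\varphi].
\end{equation}
Applied to $\phi$, this completes \eqref{thin1}. Applied to $\phi-\phi^0$, it allows us to replace $\bv$ by $\nabla^\perp\phi^0$ in \eqref{thin2}. Integrating \eqref{galerkin} gives
\[
\int_0^\infty\hat\phi^0_k\,d\tau=\Big(\frac{h^{3/4}\hat U_k}{p_k'(z_*)}-\int_0^\infty\hat\omega_k\,d\tau\Big)p_k,\qquad 0<|k|\le K.
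\]
The terms containing $\omega$ have total $[\,\cdot\,]$ norm $O(h)$, so they contribute $O(h^{3/2})$ in $D$. The remaining function is biharmonic above $z_*$, with Cauchy data $(O(h^{7/4}),h^{3/4}U)$. This proves \eqref{thin2}.
\end{proof}

\section{Insertion of a layer}\label{sec:insert}

Fix a compact set $Q$ and a function $1\le m_0\le2$ with $m_0=1$ outside $Q$. We consider potentials with $f=z$ for $z\le d$, and densities
\[
\rho_0=m_0+\sum_{j=1}^na_j\mathbf 1_{A_j},\qquad a_j>0,\quad \sum_ja_j<1 .
\]
Let $\cP\subset D$ be open, and assume that $\nabla f=0$ on $\cP$ or that $m_0\equiv1$. We call $(f,\rho_0)$ \emph{settled in $\cP$}, with levels $0=z_0<z_1<\dots<z_n<d$, if the solution released from rest has the following two properties.
\begin{enumerate}[(S1)]
\item For large $t$, $X_t(A_j)=\{z<z_j+\eta_j(t,x)\}$, where $\eta_j(t)\in C^{1,3/4}$ has zero mean, and $\norm{\eta_j(t)}_{B^{3/2}}\to0$.
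\item $\int_0^\infty\norm\bu_{C^1(D)}dt<\infty$, and $X_t$ converges uniformly on $Q$ to a map $X_\infty$ with $X_\infty(Q)\subset\cP$.
\end{enumerate}
By (S2), the bi-Lipschitz constant of $X_\infty\circ X_t^{-1}$ on $X_t(Q)$ tends to one. Hence $X_\infty$ is a measure-preserving homeomorphism of $Q$ onto its image. If $Q\subset\cP$, the steady state $\rho_0=m_0$ is settled, with $n=0$.

\begin{proposition}\label{prop:insert}
For each $U$ there are $h_U,C_U>0$ with the following property. Let $(f,\rho_0)$ be settled in $\cP$. Let $h\le h_U$ satisfy \eqref{spacing} and $\operatorname{dist}(X_\infty(Q),\cP^c)>C_Uh^{3/4}$. Let $\gamma\in C^\infty(\overline\Omega)$ vanish for $z\le d$, with $\nabla\gamma=0$ on $\cP$.

Given $\kappa>0$, there are $T>1/\kappa$, a set $A$ disjoint from $Q$, and $a>0$ with $a(1+\operatorname{Per}A)<\kappa$, such that $(f+a\gamma,\rho_0+a\mathbf 1_A)$ is settled in $\cP$ with the additional level $z_*=z_n+h$. Its flow $\tilde X$ has the following properties.
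\begin{enumerate}[(1)]
\item $|\tilde X_t-X_t|\le\kappa$ on $\Omega$ for $t\le T$, and $|X_T-X_\infty|\le\kappa$ on $Q$.
\item For $t\ge T$, $\tilde X_t(Q)\subset\cP$, and $\tilde X_t(A_j)\subset\{z<z_j+\kappa\}$ for $j\le n$.
\item $|\tilde X_\infty-X_\infty-h^{3/4}V_U^{z_*}(X_\infty)|\le C_Uh^{3/2}$ on $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants denoted by $C_*$ may depend on the given pair and on $h$. Those denoted by $c,C$ may not. A quantity is called \emph{negligible} if it is at most $e^{-cK}$ for small $h$, where $K=h^{-1/3}$. Multiplication by $h^{-C}$ or by $e^{Ch^{-1/4}}$ preserves negligibility.

\emph{Step 1: the state at time $T$.}
Take $\xi$ from Lemma~\ref{lem:thin} and set $A=X_T^{-1}(\{z<z_*+\xi(0,x)\})$. This set has finite perimeter, and it misses $Q$ for large $T$. From now on $\bu$, $G$ and $\eta_j$ refer to the perturbed solution, and $z=z_*+\eta$ is the new interface. Define
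\[
\cF=\tfrac12\norm{\sqrt\rho\,\bu}^2+c_0\zeta+\tfrac12\sum_{j\le n}a_j\norm{\eta_j}^2+\tfrac a2\norm\eta^2,
\]
with $c_0>0$ small. We let $T\to\infty$, and choose $a=a(T)\to0$ so rapidly that $a\operatorname{Per}A\to0$ and $\sup_{t\le T}|\tilde X_t-X_t|\to0$. By Lemma~\ref{lem:JW}(4) we can also arrange that, at $t=T$,
\begin{equation}\label{start}
\norm{\eta_j}_{B^{3/2}}\to0,\qquad \eta\to\xi(0)\text{ in }C^{1,3/4},\qquad
\tilde X_t\to X_\infty\text{ on }Q,\qquad \cF\to0 .
\end{equation}
For the term $\zeta$ we use $\zeta(T)\le Ce^{-cT}+C\int_0^Te^{-c(T-s)}\norm{\nabla\bu}^2ds$, which follows from Lemma~\ref{lem:JW}(1)--(2). This gives (1) for large $T$.

Let $r_*$ be one quarter of the smallest gap among $z_0,\dots,z_n,z_*$. Let $[T,T^*)$ be the maximal interval on which all the interfaces are graphs and
\begin{equation}\label{boot}
\norm{\eta_j}_{B^{3/2}}<L(r_*)^{-3},\qquad |\eta|<h/8,\qquad |\eta_x|<1,\qquad \tilde X_t(Q)\subset\cP .
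\end{equation}
On this interval, $m=m_0\circ\tilde X_t^{-1}$ equals $1$ wherever the force is nonzero. Its weight is therefore a gradient, and its potential energy is constant. With $\chi_j$ defined like $\chi$ at the level $z_j$, we obtain
\begin{equation}\label{reduced}
-\Delta\bu+\nabla P=-\bI-\Big(\sum_{j\le n}a_j\chi_j[\eta_j]+a\chi[\eta]\Big)\be_2 .
\end{equation}
Lemma~\ref{lem:flat} applies to each old interface, with $r=r_*$. Together with Lemma~\ref{lem:JW}(2) and \eqref{interior}, it gives
\begin{gather}
\cF'\le-cG^2,\qquad \cF\le CG^2+C_*G^{3/2}+\tfrac a2\norm\eta^2,\label{F}\\
\norm\bu_{C^{1,3/4}(S)}\le Ch^{-3}(G+a),\qquad \norm\bu_{C^1(D)}\le CG .\label{ubounds}
\end{gather}

\emph{Step 2: decay of the old motion.}
Let $t_1$ be the first time in $[T,T^*)$ with $\cF\le2a$, or $t_1=T^*$ if there is none. Before $t_1$ we have $2a<\cF\le1$, so \eqref{F} gives $\cF\le C_*G^{3/2}$. By Lemma~\ref{lem:loj},
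\[
\int_T^{t_1}(G+a)\,dt\le C_*\big(\cF(T)^{1/3}+a^{2/3}\big)\to0 .
\]
Lemma~\ref{lem:flat}(2) and \eqref{ubounds} show that \eqref{start} holds uniformly on $[T,t_1]$. In particular $t_1<T^*$ for large $T$.

\emph{Step 3: the slow limit.}
Put $\tau=a(t-t_1)$ and $\tau_1=h^{-4}$. Consider the interval on which $0\le\tau\le\tau_1+1$ and $t<T^*$. There, by \eqref{F},
\begin{equation}\label{slow}
\int(G/a)^2d\tau\le C,\qquad \int G\,dt\le Ch^{-2},\qquad a_j\norm{\eta_j}^2\le4a .
\end{equation}
The last bound and \eqref{boot} give $\norm{\eta_j}_\infty\to0$. Lemma~\ref{lem:flat}(3) then gives $\norm{\eta_j}_{B^{3/2}}\to0$, uniformly on the interval.

Pass to a subsequence along which the length of the $\tau$ interval converges and $\bu/a\rightharpoonup\bar\bu$ in $L^2_\tau H^1$. By \eqref{ubounds}, $\bu/a$ is bounded in $L^2_\tau C^{1,3/4}(S)$ and in $L^2_\tau C^1(D)$. The graphs $\eta$ are thus bounded in $C^{1,3/4}$ and equicontinuous in $\tau$. A further subsequence converges in $C_\tau B^{3/2}$ to a graph $\bar\eta$ transported by $\bar\bu$, with $\bar\eta(0)=\xi(0)$. The trajectories issued from $Q$ converge uniformly to the trajectories of $\bar\bu$ issued from $X_\infty(Q)$.

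We claim that $\bar\bu=\bv[\bar\eta]$. Passing to the limit in
\[
\partial_\tau\eta_j+\partial_x\int_0^{z_j+\eta_j}\frac{u_1}a\,dz=0
\]
gives $\bar u_2=0$ on $z=z_j$, so $\bar\bu\in\cV$. Next divide \eqref{reduced} by $a$ and test with a Lipschitz field $\boldsymbol\varphi\in\cV$. Such fields are dense in $\cV$. Since $|\varphi_2|\le C_{\boldsymbol\varphi}|z-z_j|$, the $j$-th layer contributes at most a constant times
\[
a^{-1}\norm{\eta_j}^2\le C_*a^{1/2}(G/a)^{3/2},
\]
which tends to zero in $L^1_\tau$. Finally, $\bI/a=\partial_\tau(\rho\bu)+a^{-1}\Div(\rho\bu\otimes\bu)$ tends to zero weakly by \eqref{slow}. This proves the claim.

\emph{Step 4: comparison with the thin layer.}
Put $\delta=\bar\eta-\xi$, $\bw=\bar\bu-\bv[\xi]$ and $\hat\chi=\chi[\bar\eta]-\chi[\xi]$. By \eqref{constrained}, $\norm{\nabla\bw}^2=-\int\hat\chi w_2$. We also have $\frac12\norm\delta^2=\int\hat\chi\,(z-z_*-\xi)$. Since $\bar\bu$ is solenoidal and transports $\bar\eta$,
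\[
\frac12\frac d{d\tau}\norm\delta^2=\int\hat\chi\,(\bar u_2-\bar u_1\xi_x-\xi_\tau).
\]
Insert the equation for $\xi$ and use $\norm{\sup_z|w_1|}_{L^2(\T)}\le\norm{\nabla\bw}$. This gives
\[
\frac12\frac d{d\tau}\norm\delta^2+\norm{\nabla\bw}^2
\le\norm{\xi_x}_\infty\norm\delta\norm{\nabla\bw}
+C\norm{\nabla\bv}_{L^\infty(S)}\norm\delta^2+C\norm{\mathsf e}_\infty\norm\delta .
\]
By \eqref{thin1}, $\int_0^\infty(\norm{\xi_x}_\infty^2+\norm{\nabla\bv}_{L^\infty(S)})\,d\tau\le Ch^{-1/4}$. Gronwall's inequality shows that $\sup_\tau\norm\delta$ and $\int\norm{\nabla\bw}^2d\tau$ are negligible.

By \eqref{interior}, $\int\norm\bw_{C^1(D)}d\tau$ is negligible, and both $\bar\bu$ and $\bv$ have $C^{1,3/4}(S)$ norm at most $Ch^{-3}$. Interpolation makes $\int\norm\bw_{C^1(S)}d\tau$ negligible as well. Hence $\int\norm{\nabla\bar\bu}_{L^\infty(S)}d\tau\le Ch^{-1/4}$. The H\"older estimate for a transported curve, together with $|\bar\eta_x|\le1$, gives $\norm{\bar\eta}_{C^{1,3/4}}\le e^{Ch^{-1/4}}$. One more interpolation shows that $\sup_\tau\norm\delta_{B^{3/2}}$ is negligible.

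It follows that $\norm{\bar\eta}_{C^1}\le Ch^{7/4}$, and that the limiting trajectories move by at most $Ch^{3/4}$. If $C_U$ and $T$ are large, all the conditions \eqref{boot} therefore hold with a margin. Thus the interval of Step~3 reaches $\tau_1+1$. For $\tau\in[\tau_1,\tau_1+1]$, the norm $\norm{\bar\eta}_{B^{3/2}}$ is negligible. By \eqref{thin1}--\eqref{thin2}, the limiting trajectories at these times are
\begin{equation}\label{moved}
X_\infty+h^{3/4}V_U^{z_*}(X_\infty)+O(h^{3/2}).
\end{equation}

\emph{Step 5: final relaxation.}
By \eqref{slow}, we can choose a time $t_2$ with $\tau\in[\tau_1,\tau_1+1]$ at which $G\le Ca$ and \eqref{F} holds. For large $T$, both $\cF(t_2)/a$ and $\norm{\eta(t_2)}_{B^{3/2}}$ are then negligible.

As long as $t<T^*$ and $\norm\eta_{B^{3/2}}\le L(h/2)^{-3}$, Lemma~\ref{lem:flat} applies also to the new interface. Since $a$ is small, part (1) of that lemma and \eqref{F} give $\cF\le h^{-C}a^{-1/2}G^{3/2}$. Hence Lemma~\ref{lem:loj} yields
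\[
\int_{t_2}^tG\le h^{-C}\big(\cF(t_2)/a\big)^{1/3},
\]
which is negligible. By Lemma~\ref{lem:flat}(2), $\norm\eta_{B^{3/2}}$ stays negligible. By Lemma~\ref{lem:flat}(3) on $[t_1,t]$, the norms $\norm{\eta_j}_{B^{3/2}}$ tend to zero with $1/T$, uniformly in $t$. By \eqref{ubounds}, the particles from $Q$ move a negligible distance after $t_2$.

A continuity argument now gives $T^*=\infty$ and $\int_T^\infty G<\infty$. Lemma~\ref{lem:flat}(4) gives (S1), and \eqref{ubounds} gives (S2). Property (2) follows from the bounds just obtained, and (3) from \eqref{moved}.
\end{proof}

\section{Control of the flow and non-convergence}\label{sec:control}

\subsection{Realization of Hamiltonian flows}

Write $\{F,H\}=F_xH_z-F_zH_x$.

\begin{lemma}\label{lem:lie}
For $0\le s<d$, the Lie algebra generated by the functions $\Psi_U^s$ is dense in $C^\infty(D)$.
\end{lemma}

\begin{proof}
Let $\mathfrak L$ be the closure of its complexification. It contains $\phi_k(z)e^{\pm ikx}$ for $k\ge1$, where
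\[
(\partial_z^2-k^2)^2\phi_k=0,\qquad \phi_k(s)=\phi_k(1)=\phi_k'(1)=0,\qquad \phi_k'(s)=1 .
\]
By Rolle's theorem, a nonzero solution of this equation has at most three zeros, counted with multiplicity. Thus $\phi_k>0$ on $[d_1,d_2]$.

The bracket of $\phi_le^{ilx}$ with its conjugate is a nonzero multiple of $p=(\phi_l^2)'$. As $l\to\infty$,
\[
\phi_l=(z-s)e^{-l(z-s)}+O\big(l^Ce^{-l(1-s)}\big)\quad\text{in }C^3 .
\]
Hence $p''=-8l^3(z-s)^2e^{-2l(z-s)}(1+o(1))$ on $[d_1,d_2]$. Fix $l$ so that $p''$ has no zero there. Polynomials in $p'$ are then dense in $C^\infty([d_1,d_2])$.

Since $\{\phi e^{ikx},p\}=ikp'\phi e^{ikx}$, it follows that $\mathfrak L$ contains $\phi(z)e^{ikx}$ for every smooth $\phi$ and every $k\ne0$. The identity $\{\phi e^{ix},e^{-ix}\}=i\phi'$ supplies the zero mode.
\end{proof}

\begin{proposition}\label{prop:control}
Let $(f,\rho_0)$ be settled in $\cP$. Let $\Phi_s$, $0\le s\le1$, be the flow of $\nabla^\perp H$, where $H\in C^\infty([0,1]\times D)$, and suppose that $\Phi_s(X_\infty(Q))\subset\cP$ for all $s$. For every $\delta>0$, finitely many applications of Proposition~\ref{prop:insert}, with $\gamma=0$ and arbitrary tolerances $\kappa$, give a settled pair with
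\[
|\tilde X_\infty-\Phi_1\circ X_\infty|\le\delta\quad\text{on }Q .
\]
\end{proposition}

\begin{proof}
The fields $V_U^{z_n}$ form a vector space. They are smooth on $\T\times[z_n,1]$ and tangent to its boundary. Freeze $H$ on short time intervals, and approximate it on each interval by Lemma~\ref{lem:lie}. The product formulas for sums and commutators converge uniformly, together with their intermediate paths. They give $U_1,\dots,U_M$ such that the successive time-one flows of $V_{U_1}^{z_n},\dots,V_{U_M}^{z_n}$ keep $X_\infty(Q)$ in a compact subset of $\cP$ and end within $\delta/2$ of $\Phi_1$.

Let $h=N^{-4/3}$ with $N$ large. Insert one layer with $U=0$, which arranges \eqref{spacing} for the following ones. Then insert $N$ layers for each of $U_1,\dots,U_M$ in turn, all with thickness $h$. Their total thickness is $(MN+1)h=O(h^{1/4})$. The levels therefore stay below $d$, and $V_{U_i}^{z_*}\to V_{U_i}^{z_n}$ on $D$, uniformly over the inserted levels.

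By Proposition~\ref{prop:insert}(3), the successive limit maps follow an Euler scheme with step $h^{3/4}=1/N$ and local error $o(1/N)$. By the discrete Gronwall inequality, they stay uniformly close to the intended path. This verifies the distance hypothesis inductively and proves the claim.
\end{proof}

\subsection{Passage to infinitely many layers}

Consider an infinite sequence of applications of Proposition~\ref{prop:insert}, starting from $\rho_0=m_0$. Denote the parameters of the $k$-th application by $\kappa_k,T_k,a_k,A_k,\gamma_k$, and the resulting flow by $X^k$. We always choose
\[
\kappa_k\big(1+\norm{\gamma_k}_{C^{k+2}}\big)\le\varepsilon2^{-k},\qquad \kappa_k<1/T_{k-1}\quad(k\ge2).
\]
Then $T_k$ increases to infinity, and $\sum a_k\gamma_k$ converges in $C^\infty$. The function $\theta_0=\sum a_k\mathbf 1_{A_k}$ vanishes on $Q$, and both its supremum and its total variation are at most $\varepsilon$.

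Let $X$ be the flow for the limiting potential and the density $m_0+\theta_0$. Lemma~\ref{lem:JW}(4) and Proposition~\ref{prop:insert}(1) give
\begin{equation}\label{limit}
|X_t-X_t^k|\le2^{-k}\ \text{ on }\Omega\text{ for }t\le T_{k+1},\qquad
|X_{T_{k+1}}-X^k_\infty|\le2^{1-k}\ \text{ on }Q .
\end{equation}
For $j<k$ and $t\in[T_k,T_{k+1}]$, Proposition~\ref{prop:insert}(2) yields $X_t(A_j)\subset\{z<z_j+2^{1-k}\}$. Since $|A_j|=2\pi z_j$, we conclude that
\begin{equation}\label{sigma}
\theta_0\circ X_t^{-1}\to\sigma\coloneqq\sum_ja_j\mathbf 1_{\{z<z_j\}}\quad\text{in }L^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:universal} and Corollary~\ref{cor:gravity}}

We use the approximation theorem of Brenier and Gangbo \cite{BG}: every measure-preserving map of a rectangle is an $L^1$ limit of time-one maps of smooth, compactly supported, divergence-free fields. In a rectangle, such fields have compactly supported stream functions.

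Take $\cP=\cO$ and $D\supset\overline\cO$. Choose measure-preserving bijections $\Phi^{(i)}$ of $\cO$ such that every tail of the sequence is $L^1$ dense among the measure-preserving maps. At stage $i$, let $X_\infty$ be the current limit map. The map $\Phi^{(i)}\circ X_\infty^{-1}$ extends from $X_\infty(Q)$ to a measure-preserving map of $\cO$. By the approximation theorem and Proposition~\ref{prop:control}, we can add layers so that
\[
\norm{\tilde X_\infty-\Phi^{(i)}}_{L^1(Q)}\le1/i .
\]
We add at least one layer at each stage. Then \eqref{limit} gives (2).

Put $m(t)=m_0\circ X_t^{-1}$. By \eqref{limit} and Proposition~\ref{prop:insert}(2), $X_t(Q)$ lies in neighborhoods of $\overline\cO$ that shrink to it. Thus $(m-1)\nabla f\to0$ in $L^2$. Since $\sigma\nabla f$ is a gradient, \eqref{sigma} gives $\mathbb P(\rho\nabla f)\to0$. Part (1) follows from Lemma~\ref{lem:JW}(3).

The same inclusion shows that $m(t)$ is within $o(1)$ in $L^2$ of a rearrangement of $m_0$ that equals $1$ outside $\cO$. Hence every weak limit point belongs to the set in (3). Conversely, let $\Phi$ be a measure-preserving bijection of $\cO$, extended by the identity. For continuous $\varphi$,
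\[
\int(m(t)-1)\varphi=\int_Q(m_0-1)\,\varphi\circ X_t .
\]
By (2), $m(t_k)\rightharpoonup m_0\circ\Phi^{-1}$ along a sequence of times. The norms agree, so the convergence is strong. Approximation by simple functions shows that these limits are dense in $\mathcal R(m_0|_\cO)$. The strong and weak limit sets are closed in their respective topologies, which proves (3).

For the corollary, apply the theorem with $m_0\equiv1$, $Q=\overline\cO$ and a slightly larger rectangle. The strong limit $1+\sigma$ is a nonincreasing rearrangement of $\rho_0$, so it equals $\rho_0^\natural$. Along suitable sequences of times, $X_t$ converges a.e.\ on $\cO$ to the identity and to the half-turn about the center. Almost every trajectory therefore has two distinct limit points, and so has infinite length. \qed

\subsection{Proof of Theorem~\ref{thm:nolimit}}

Choose an open interval $I_1$ whose closure lies in the interior of $I_0$. Take $d<\min I_0$ and $D=\T\times I_0$. Start with a smooth nondecreasing $f$ such that $f(0)=0$, $f'=1$ outside $I_0$, and $\{f'=0\}=\overline I_1$. At every stage we use
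\[
\cP=\T\times\operatorname{int}\{f'=0\}.
\]
Let $Q\subset(-1,1)\times I_1$ be a product of two Cantor sets of positive measure, and put $m_0=1+\varepsilon\mathbf 1_Q$. For a settled pair define
\[
\mathcal M=\int_Qe^{iX_{\infty,1}} .
\]
Initially $|\mathcal M|\ge|Q|/2$. Enumerate the open subintervals $J_l$, $l\ge1$, of $I_1$ with rational endpoints. Stage $l$ consists of three operations. The first two are omitted if $f'\not\equiv0$ on $J_l$.

\emph{Clearing a level.} Take a short open interval $J\Subset J_l$. The compact set $X_\infty(Q)$ is totally disconnected, so it separates no connected open subset of the cylinder. Hence $\T\times J$ contains a smooth simple non-contractible curve that avoids it.

This curve is isotopic in $\T\times J$ to a horizontal circle. Composing with a vertical flow, we may keep the area below the curve constant during the isotopy. The normal velocity then has zero mean, so it is induced by a stream function supported in $\T\times J$. Apply Proposition~\ref{prop:control} to this Hamiltonian flow with small $\delta$. The new set $X_\infty(Q)$ misses a circle $z=c_l$ with $c_l\in J$. The change in $\mathcal M$ is at most $4\pi|J|+\delta|Q|$.

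\emph{Increasing the potential.} Choose a smooth nondecreasing $\gamma(z)$ with $\gamma(0)=0$, whose derivative is positive exactly on a small interval about $c_l$. The closure of this interval is to lie in $J$ and to miss the heights of $X_\infty(Q)$. The current pair is still settled after the corresponding closed strip is removed from $\cP$. Apply Proposition~\ref{prop:insert} with this $\gamma$, with $U=0$ and with small $h$. The change in $\mathcal M$ is $O(h^{3/2})$.

\emph{Translation.} Horizontal translations preserve $\cP$, and they are generated by stream functions linear in $z$. Use Proposition~\ref{prop:control} to bring $\mathcal M$ close to $(-1)^l|\mathcal M|$.

We choose $J$, $h$ and the errors $\delta$ so small that $|\mathcal M|$ changes by at most $2^{-l-2}|Q|$ during stage $l$. Then $|\mathcal M|\ge|Q|/4$ throughout, and we can end each stage with
\[
(-1)^l\operatorname{Re}\mathcal M\ge|Q|/8 .
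\]

The limiting potential is smooth and nondecreasing, with $f'=1$ outside $I_0$. Its derivative is positive somewhere in every interval, so it is strictly increasing. Since $\theta_0$ vanishes on $Q$, we have $1\le\rho_0\le1+\varepsilon$. By \eqref{sigma},
\[
\int\rho(t)\cos x=\varepsilon\int_Q\cos X_{t,1}+o(1).
\]
By \eqref{limit}, this quantity has upper limit at least $\varepsilon|Q|/8$ and lower limit at most $-\varepsilon|Q|/8$. \qed

\section{Density of the data that do not sort}\label{sec:dense}

\subsection{Proof of Theorem~\ref{thm:dense}(1)}

We make each particle heavier in proportion to its potential at a late time $T$, and then let $T\to\infty$.

We may assume that $(\alpha_2-\alpha_1)/\varepsilon$ is an integer. Rounding $\rho_0$ down gives a finitely valued $\rho_*$ with
\[
\alpha_1\le\rho_*\le\rho_0\le\rho_*+\varepsilon\le\alpha_2 .
\]
Put $F=(f-\min f)/\operatorname{osc}f$ and $\mathcal C=\{Z\in L^2(\Omega):0\le Z\le1\}$. For $Z\in\mathcal C$, let $X^Z$ and $E^Z$ be the flow and the energy for the data $(\rho_*+\varepsilon Z,\bu_0)$. Each of these densities satisfies \ref{A2} and is within $\varepsilon$ of $\rho_0$.

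Fix $T>0$. The map $Z\mapsto F\circ X_T^Z$ sends $\mathcal C$ continuously into itself by Lemma~\ref{lem:JW}(4). Its image is bounded in $W^{1,\infty}$ by Lemma~\ref{lem:JW}(1). Schauder's theorem gives a fixed point $Z_T$. Since the flow preserves measure,
\[
E^{Z_T}(T)\ge\int(\rho_*+\varepsilon Z_T)\,f\circ X_T^{Z_T}\ge E^\natural(\rho_*)+\varepsilon\int Ff .
\]
Let $Z$ be a weak limit of $Z_T$ along a sequence $T\to\infty$. Each $Z_T$ is equimeasurable with $F$, so $\int Z=\int F$ and $\norm Z\le\norm F$. For fixed $t$, the energy is continuous under this convergence, and $E^{Z_T}(t)\ge E^{Z_T}(T)$ once $T\ge t$. Therefore
\begin{equation}\label{lower}
E^Z_\infty\ge E^\natural(\rho_*)+\varepsilon\int Ff .
\end{equation}

Set $\tilde\rho_0=\rho_*+\varepsilon Z$. Let $Y$ be any measure-preserving bijection of $\Omega$, modulo null sets, with $\rho_*=\rho_*^\natural\circ Y$. Then
\[
E^\natural(\tilde\rho_0)\le\int\tilde\rho_0\,f\circ Y=E^\natural(\rho_*)+\varepsilon\int Z\,f\circ Y .
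\]
Subtracting this from \eqref{lower}, we obtain
\[
E_\infty^Z-E^\natural(\tilde\rho_0)\ge\varepsilon\,(\operatorname{osc}f)\Big(\norm F^2-\int Z\,F\circ Y\Big)
\ge\frac\varepsilon2\,(\operatorname{osc}f)\,\norm{Z-F\circ Y}^2 .
\]
The map $Y$ may be changed by any measure-preserving bijection of a level set of $\rho_*$. Some level set has positive measure, and $F\circ Y$ is not constant on it, by \ref{A4}. There are thus two admissible maps $Y$ with different $F\circ Y$. For at least one of them the right-hand side is positive. Every weak limit point of the density has potential energy $E^Z_\infty$, so none of them is the sorted state. \qed

\subsection{Proof of Theorem~\ref{thm:dense}(2)}

For fixed $t$, both $\rho(t)$ and $\rho_0^\natural$ depend continuously in $L^2$ on the data in $\mathfrak D_R$ \cite[proof of Proposition~8.1]{JW}. Hence, for each $N\in\mathbb N$, the set of data satisfying
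\[
\norm{\rho(t)-\rho_0^\natural}\le N\omega(t)\quad\text{for all }t\ge N
\]
is closed. All its elements sort, so it has empty interior by (1). The union of these sets is meagre. \qed

\section{Open problems}

Our construction uses sharp interfaces. We do not know whether Theorems~\ref{thm:nolimit} and~\ref{thm:universal} hold for smooth initial densities. The present method would require a version of Lemma~\ref{lem:flat} for continuous stratifications that vanish to infinite order.

Theorem~\ref{thm:dense} shows that the relaxing set of \cite[Proposition~8.1]{JW} has empty interior. It does not decide whether this set is dense in the gravitational channel. If it is, then sorting is generic there, but it is unstable at every datum and obeys no generic rate.

\end{document}
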